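\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}}
\def\P{{\mathbb P}} \def\E{{\mathbb E}}
\def\sL{{\cal L}} \def\sC{{\cal C}}
\def\eps{\varepsilon}
\def\cp{\mathrm{Cap}}
\def\diam{\mathrm{diam}\,}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf Sharp growth rates for long-range diffusion-limited
aggregation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the growth rate of diffusion-limited aggregation on $\Z^d$ driven by a
symmetric random walk with tail index $\alpha<d$, $\alpha\ne2$. For $d\ge3$
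this includes walks with finite variance. Above a critical value of $\alpha$
the diameter is a pure power of the number of particles, up to a tight factor.
Below it there is a logarithmic correction, whose exponent in the almost sure
upper envelope we compute.
\end{abstract}

\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60K35,
82C24; Secondary 60G50, 60J45, 31C20.

\noindent {\bf Keywords and phrases:} Diffusion-limited aggregation, long-range
random walk, capacity, harmonic measure, approximate factorization

\section{Introduction}\label{s:intro}

Diffusion-limited aggregation (DLA) is a growth model in which particles arrive
from infinity one at a time, move as random walks, and freeze when they run
into their predecessors. It was introduced in \cite{WS}, where simulations
showed a fractal cluster. For the simple random walk, upper bounds on the
diameter were proved in \cite{K87,K90}. They were extended to other graphs in
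\cite{BY} and to dielectric breakdown in \cite{LS}. See \cite{DJ} for recent
work on the geometry of the cluster. To our knowledge, the growth exponent of
this model is not known in any dimension $d\ge2$.

A long-range version on $\Z$ was introduced in \cite{AABK}. There a step equals
$x$ with probability of order $|x|^{-1-\alpha}$, and a particle that attempts
to jump onto the aggregate freezes at the site it is jumping from. The diameter
of the $n$-particle aggregate was shown to have exponent $1$ for $\alpha>3$,
exponent $2/(\alpha-1)$ for $2<\alpha\le3$, and exponent $2$ for $1<\alpha<2$.
The limit aggregate for $\alpha>2$ was studied in \cite{Amir}.

The transient case $\alpha<1$ is harder, because the attachment probabilities
involve the capacity of the aggregate. In \cite{AAK} the exponent was shown to
be $1/\alpha$ for $\alpha<1/3$, and to lie between $\max\{2,1/\alpha\}$ and
$2/(\alpha(2-\alpha))$ for $1/3<\alpha<1$. The proof for $\alpha<1/3$ compares
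distant parts of the aggregate with independent, time-changed copies of the
process. For larger $\alpha$ these parts interact, and the comparison breaks
down.

These papers deal with one dimension, and in the transient case with the
exponent. Two further problems present themselves. The first is to determine
the growth in higher dimensions, in particular for diffusive particles in
$\Z^3$. The second is raised in \cite[Section 1]{AABK}, where it is suggested
on heuristic grounds that the power law carries corrections of at least
logarithmic size. In this paper we address both, for all $\alpha<d$,
$\alpha\neq2$. We show that there is a critical tail index. Above it there is
no correction. At it the correction to the upper envelope has the form
$\exp(c\sqrt{\log n})$. Below it the correction is a power of $\log n$, which
we identify. When $d=1$ the leading exponents are the ones conjectured in
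\cite{AABK}.

A heuristic for our method comes from the boundary Harnack principle at infinity of Kim, Song
and Vondra\v{c}ek \cite{KSV}. They consider an arbitrary open set $D$ outside a
ball centered at $z_0$, and a non-negative function that is regular harmonic in
$D$ and vanishes on the rest of the exterior of the ball. Away from the ball,
such a function is comparable to the Poisson kernel $P_D(x,z_0)$ times its
integral over a larger ball. The constants depend neither on $D$ nor on the
radius. Apply this to the probability of freezing in the ball and let
$x\to\infty$. It then says that the remote part of an aggregate, however rough,
acts on the growth in the ball through a single factor. We regard this factor
as the speed of a clock attached to the ball, and we bound the total time that
the clock can ever show. No independence between parts of the aggregate is
needed.

The theorem of \cite{KSV} does not apply as it stands, since we work on a
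lattice and allow diffusive walks, for which a uniform boundary Harnack
principle cannot be expected. We prove an averaged substitute, Proposition
\ref{p:fact}, with simple forms of two tools also used in \cite{KSV}: smoothing the exit
distribution by gradual killing, which goes back to \cite{BKK}, and testing
against a cutoff function.

Other ideas are borrowed as well. The relation between diameter and capacity,
and the role of the sum of reciprocal capacities, are from \cite{AAK}. The
two-step hierarchy and the convolution inequality in Section \ref{s:small} are
modeled on arguments for long-range percolation and first-passage percolation
\cite{Bis,Tra,HF,CD}. The exponents here are different, because growth is
limited by capacity rather than by volume. The quadratic recursion in Lemma
\ref{l:cross} is of the kind used in \cite{Gou}.

We now describe the setting. Let $d\ge1$, let $|x|$ be the maximum norm, and
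let $p$ be a probability on $\Z^d$ with $p(x)=p(-x)$. We make two assumptions.

\smallskip
\noindent{\bf A}: There are $\alpha\in(0,\infty)\setminus\{2\}$ and $c>1$ such
that
$$
c^{-1}|x|^{-d-\alpha}\le p(x)\le c|x|^{-d-\alpha},\qquad x\neq0 .
$$

\noindent{\bf B}: $\beta:=\alpha\wedge2<d$.

\smallskip
Let $X$ be the continuous-time walk with generator
$\sL f(x):=\sum_zp(z)(f(x+z)-f(x))$. Write $p_t(x):=\P_0(X_t=x)$ and
$G(x):=\int_0^\infty p_t(x)dt$. Assumption {\bf B} says that $X$ is transient.
For a finite non-empty $A\subset\Z^d$ put
$$
h_A(x):=\P_x(X_t\in A\text{ for some }t\ge0),\qquad e_A:=1-h_A,\qquad
\mu_A:=\sL e_A .
$$
The equilibrium measure $\mu_A$ vanishes off $A$, and
$\mu_A(a)=\sum_yp(y-a)e_A(y)\in[0,1]$ for $a\in A$. Its total mass $\cp(A)$ is
increasing in $A$, and
\begin{equation}\label{e:last}
h_A(x)=\sum_{a\in A}G(x-a)\mu_A(a);
\end{equation}
see \cite[Section 25]{Sp}. Let
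$$
\nu_A(y):=e_A(y)\sum_{a\in A}p(y-a),\qquad y\in\Z^d .
$$
This measure lives on $A^c$ and also has total mass $\cp(A)$. The DLA process
is the Markov chain $(A_n)_{n\ge1}$ with $A_1=\{0\}$ and
$$
\P(A_{n+1}=A\cup\{y\}\mid A_n=A)=\frac{\nu_A(y)}{\cp(A)} .
$$
This is the definition in \cite[Section 2]{AAK}. It is the limiting law of the
freezing site of a walk started far away and conditioned to hit $A$, whenever
the harmonic measure from infinity exists.

The main results are stated in Section \ref{s:main}. Section \ref{s:proofs}
contains the factorization, the bound on the clocks, and the proof of Theorem
\ref{t:large}. Tail indices at or below the critical one are treated in Section
\ref{s:small}. Examples are given in Section \ref{s:examples}, and the limit
aggregate is studied in Section \ref{s:limit}. Two standard random walk
estimates are proved in the Appendix.

Notation: The letters $c,C,c_1,c_2,\dots$ denote positive finite constants that
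depend only on $p$, unless other parameters are indicated. Unnumbered constants
may change from line to line, and the numbering restarts in each result. We
write $f\asymp g$ if $cg\le f\le Cg$. The cardinality of $A$ is $|A|$. We set
$Q(x,r):=\{y\in\Z^d:|y-x|\le r\}$, and $\bar f(x,r)$ is the average of $f$ over
$Q(x,r)$.

\section{Exponents and main results}\label{s:main}

Assumptions {\bf A} and {\bf B} are made in all that follows. Define
$$
\Delta:=\frac{d+\alpha-\beta}2,\qquad \kappa:=\frac{\alpha+\beta-d}2,\qquad
\gamma:=\frac{d-\beta}{\Delta}\in(0,2).
$$
We will often use the identities
\begin{equation}\label{e:ids}
\Delta+\kappa=\alpha,\qquad \Delta-\kappa=d-\beta,\qquad
\kappa/\Delta=1-\gamma .
\end{equation}
The critical case is $\kappa=0$, that is, $\alpha=d-\beta$. Under {\bf B}, the
condition $\kappa<1$ is equivalent to $\alpha<d$.

Above the critical index the growth is a pure power.

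\begin{thm}\label{t:large}
Suppose that $d-\beta<\alpha<d$. There exist $c_1,c_2>0$ such that for all
$n\ge2$ and $\lambda\ge1$,
$$
\P\left(\frac1\lambda\le\frac{\diam A_n}{n^{1/\Delta}}\le\lambda
\ \text{ and }\
\frac1\lambda\le\frac{\cp(A_n)}{n^{\gamma}}\le\lambda\right)
\ge1-c_1\lambda^{-c_2}.
$$
\end{thm}

The other two cases are governed by
$$
H_n:=\sum_{k=1}^{n-1}\frac1{\cp(A_k)} .
$$
If the capacity grew linearly, $H_n$ would be of order $\log n$.

\begin{thm}\label{t:small}
Suppose that $\alpha<d-\beta$, and let $\eta:=\log_2\gamma\in(0,1)$. Then
$$
\E H_n\asymp(\log n)^{1/\eta},\qquad n\ge2,
$$
and almost surely
\begin{equation}\label{e:envelope}
\limsup_{n\to\infty}\frac{\log\big(n^{-1/\alpha}\,\diam A_n\big)}{\log\log n}
=\frac1{\alpha\eta}.
\end{equation}
\end{thm}

\begin{thm}\label{t:critical}
Suppose that $\alpha=d-\beta$. There exists $c>1$ such that
$c^{-1}\sqrt{\log n}\le\log\E H_n\le c\sqrt{\log n}$ for all large $n$, and
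almost surely
$$
c^{-1}\le\limsup_{n\to\infty}
\frac{\log\big(n^{-1/\alpha}\,\diam A_n\big)}{\sqrt{\log n}}\le c .
$$
\end{thm}

In particular, we obtain the growth exponents in every dimension.

\begin{corollary}\label{c:exponents}
If $\alpha<d$, then almost surely
$$
\diam A_n=n^{\max\{1/\alpha,\,1/\Delta\}+o(1)},\qquad
\cp(A_n)=n^{\min\{1,\gamma\}+o(1)} .
$$
\end{corollary}

\begin{remark}{\rm
We do not identify the lower limit corresponding to \eqref{e:envelope}, and we
do not treat $\alpha=2$. For $d\le\alpha<d+2$ and $d\ge3$ we prove that the
aggregate is fractal (Theorem \ref{t:limit}), but we do not find its exponent.
}\end{remark}

\section{Proofs}\label{s:proofs}

For a finite $D\subset\Z^d$ let
$\sL_Du(w):=\sum_{y\in D}p(y-w)u(y)-u(w)$, $w\in D$. This is the generator of
$X$ killed on leaving $D$. For $\psi>0$, the matrix
$G_D^\psi:=(\psi-\sL_D)^{-1}$ is symmetric and non-negative, and its row sums
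are at most $1/\psi$. If the walk is also killed gradually, with intensity
$\psi$, then $\psi G_D^\psi(z,y)$ is the probability that it dies in this way
at $y$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:walk}
(a) $G(x)\asymp(1+|x|)^{\beta-d}$.

\noindent
(b) There exist $K\ge2$, $M\ge1$ and $c>0$ such that for all $x\in\Z^d$ and
$R\ge1$, with $D:=Q(x,KR)$ and $\psi:=(MR)^{-\beta}$,
$$
\psi G_D^\psi(z,y)\ge cR^{-d},\qquad z,y\in Q(x,R).
$$
\end{lemma}

Averaging \eqref{e:last} and using part (a), we get
\begin{equation}\label{e:hbar}
\bar h_A(x,r)\asymp\sum_{a\in A}\mu_A(a)(r+|a-x|)^{\beta-d},\qquad r\ge1 .
\end{equation}
Since $h_A\le1$, it follows that
\begin{equation}\label{e:capcube}
\cp(A)\le Cr^{d-\beta}\qquad\text{if }A\subset Q(x,r),\ r\ge1 .
\end{equation}

The following proposition is loosely analogous to the factorization in
\cite[Theorem 2.1]{KSV}. It compares the attachment rate in a cube with
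averages of the escape probability. The constants do not depend on $A$.

\begin{prop}\label{p:fact}
For every finite non-empty $A$, every $x\in\Z^d$ and all $1\le r\le R$,
\begin{align}
\bar e_A(x,R)&\le C\,\bar e_A(x,r)+CR^\beta r^{-d}\,\nu_A(Q(x,KR)),
\label{e:fact1}\\
\nu_A(Q(x,r))&\le Cr^{d-\beta}\sum_{j\ge2}2^{-j\alpha}\,\bar e_A(x,2^jr).
\label{e:fact2}
\end{align}
\end{prop}

\pf Take $D$ and $\psi$ as in Lemma \ref{l:walk}(b), and let $u$ be the
restriction of $e_A$ to $D$. Put
$$
\omega(w):={\bf 1}_A(w)\sum_{y\in D}p(y-w)e_A(y),\qquad w\in D .
$$
On $D\setminus A$ we have $\sL_Du\le\sL e_A=0$, and on $D\cap A$ we have
$\sL_Du=\omega$. Also $\sum_w\omega(w)\le\nu_A(D)$. Hence for $z\in Q(x,R)$,
$$
e_A(z)=G_D^\psi(\psi u-\sL_Du)(z)\ge c\,\bar e_A(x,R)-G_D^\psi\omega(z).
$$
By symmetry, $\sum_zG_D^\psi\omega(z)\le\psi^{-1}\nu_A(D)$. Averaging over
$z\in Q(x,r)$ gives \eqref{e:fact1}.

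For \eqref{e:fact2}, fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ on
$[-2,2]^d$ and vanishes off $[-3,3]^d$. Let $\varphi(y):=\chi((y-x)/r)$. By the
symmetry of $p$ and Taylor's formula,
$$
\sL\varphi(y)\le C\sum_zp(z)\big(1\wedge|z|^2r^{-2}\big)\le Cr^{-\beta},
\qquad y\in\Z^d.
$$
For $|y-x|>4r$ we also have $\sL\varphi(y)\le Cr^d|y-x|^{-d-\alpha}$. Therefore
\begin{align*}
\mu_A(Q(x,2r))&\le\sum_y\varphi(y)\sL e_A(y)=\sum_ye_A(y)\sL\varphi(y)\\
&\le Cr^{d-\beta}\bar e_A(x,4r)
+C\sum_{j\ge3}r^d(2^jr)^{-\alpha}\bar e_A(x,2^jr).
\end{align*}
Splitting the sum that defines $\nu_A$ according to whether $a\in Q(x,2r)$, we
get
$$
\nu_A(Q(x,r))\le\mu_A(Q(x,2r))+Cr^{d-\alpha}\bar e_A(x,r).
$$
Since $r^{-\alpha}\le r^{-\beta}$, this proves \eqref{e:fact2}. \qed

We next embed the chain in continuous time. Let $(Z_t)_{t\ge0}$ be the process
of finite sets in which, when the state is $A$, each $a\in A$ gives birth to a
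particle at $y$ at rate $p(y-a)e_A(y)$. We call $a$ the parent of $y$. A
\emph{line} is a sequence of particles each of which is the parent of the next,
and its \emph{steps} are the differences of consecutive terms. We write $\P^A$
when $Z_0=A$, and $\P$ when $Z_0=\{0\}$. We abbreviate $e_{Z_t},h_{Z_t},
\nu_{Z_t}$ to $e_t,h_t,\nu_t$, and put $Z_\infty:=\bigcup_tZ_t$. Note that
$h_t$ is non-decreasing in $t$. The following facts hold for every initial set.

\smallskip
\noindent(F1) If $S\subset\Z^d$ and $\sigma\le\sigma'\le\infty$ are stopping
times, then $\E^A\int_\sigma^{\sigma'}\nu_t(S)dt$ is the expected number of
births in $S$ during $(\sigma,\sigma']$.

\noindent(F2) A particle gives birth at rate at most $1$. For $m>0$, it gives
birth at distance greater than $m$ at rate at most $Cm^{-\alpha}$.

\noindent(F3) By (F2) and induction, the expected number of $j$-th generation
descendants of a particle born within time $t$ is at most $t^j/j!$. So the
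process does not explode. Moreover, the expected number of such descendants
with $j\ge8t$ is at most $\sum_{j\ge8t}(e/8)^j\le2e^{-8t}$.

\smallskip
Let $T_n:=\inf\{t:|Z_t|=n\}$. Under $\P$ we may take $A_n=Z_{T_n}$. Then
$T_n=\sum_{k<n}\zeta_k/\cp(A_k)$, where the $\zeta_k$ are independent standard
exponential variables, independent of the chain. Since
$\cp(\{0\})\le\cp(A_k)\le k$, the weights $1/\cp(A_k)$ are bounded and
$H_n\to\infty$. Kolmogorov's strong law, applied conditionally on the chain,
gives the second of the relations
\begin{equation}\label{e:TH}
\E T_n=\E H_n\ge(n-1)\,\E\frac1{\cp(A_n)},\qquad
\frac{T_n}{H_n}\to1\quad\text{a.s.}
\end{equation}

The clock of the cube $Q(x,r)$ runs at speed $\bar e_t(x,r)$. For $r\ge1$ let
$$
U(r):=\sup\left\{\E^A\int_0^\infty\bar e_t(x,r)\,dt:\ x\in\Z^d,\ A\text{
finite},\ A\cap Q(x,r)\neq\emptyset\right\}.
$$
If $Z_0$ meets $Q(x,r)$, then $\nu_t(y)\ge cr^{-d-\alpha}e_t(y)$ for
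$y\in Q(x,r)$. Each site is added at most once, so (F1) gives
\begin{equation}\label{e:Ufinite}
U(r)\le Cr^{d+\alpha}.
\end{equation}
The main step is the following recursion. The point is that the constant in
front of $U(r)$ does not depend on $R/r$.

\begin{lemma}\label{l:rec}
There exists $C_0>1$ such that for all $1\le r\le R$,
$$
U(R)\le C_0\left(U(r)+(R/r)^dR^\kappa\right).
$$
\end{lemma}

\pf Let $a\in A\cap Q(x,R)$, $W:=Q(a,2KR)$ and $n:=\lceil R^\Delta\rceil$. Let
$\sigma\le\infty$ be the time of the $n$-th birth in $W$.

Since $Q(x,R)\subset Q(a,2R)$, \eqref{e:fact1} gives
$$
\bar e_t(x,R)\le C\bar e_t(a,2R)\le C\bar e_t(a,r)+CR^\beta r^{-d}\nu_t(W).
$$
Integrating and using (F1), we obtain
\begin{equation}\label{e:before}
\E^A\int_0^\sigma\bar e_t(x,R)\,dt\le CU(r)+CR^\beta r^{-d}n .
\end{equation}

Now fix $z\in Q(x,R)$. Let $\sigma_z$ be the first time $t\ge\sigma$ at which
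$Z_t$ meets $Q(z,r)$. For $t\ge\sigma$ there are at least $n$ particles in $W$,
all within distance $(2K+3)R$ of every point of $Q(z,r)$. By {\bf A},
$$
\nu_t(Q(z,r))\ge c\,nR^{-d-\alpha}r^d\,\bar e_t(z,r),\qquad t\ge\sigma .
$$
There is at most one birth in $Q(z,r)$ during $(\sigma,\sigma_z]$. So (F1) and
the strong Markov property at $\sigma_z$ give
\begin{equation}\label{e:after}
\E^A\int_\sigma^\infty\bar e_t(z,r)\,dt\le\frac{CR^{d+\alpha}}{r^dn}+U(r).
\end{equation}
For $y\in Q(x,R)$ we have $|Q(y,r)\cap Q(x,R)|\ge2^{-d}|Q(y,r)|$. Hence
$\bar e_t(x,R)$ is at most $2^d$ times the average of $\bar e_t(z,r)$ over
$z\in Q(x,R)$. We average \eqref{e:after} over $z$ and add \eqref{e:before}.
Since $\beta+\Delta=d+\alpha-\Delta=d+\kappa$, the lemma follows. \qed

\begin{prop}\label{p:clock}
For all $R\ge1$ we have $U(R)\le CR^\kappa$ if $\kappa>0$, and
$U(R)\le C\exp(C\sqrt{\log R})$ if $\kappa\le0$.
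\end{prop}

\pf If $\kappa>0$, fix $L$ with $C_0L^{-\kappa}\le1/2$ and put
$u(R):=R^{-\kappa}U(R)$. By Lemma \ref{l:rec},
$u(R)\le\frac12u(R/L)+C_0L^d$ for $R\ge L$. By \eqref{e:Ufinite}, $u$ is
bounded on $[1,L]$. Hence $u$ is bounded.

If $\kappa\le0$ and $R>1$, let $k:=\lceil\sqrt{\log R}\,\rceil$ and
$L:=R^{1/k}\le\exp(\sqrt{\log R})$. Applying Lemma \ref{l:rec} $k$ times, we
get $U(R)\le C_0^k(U(1)+kL^d)$. \qed

For $r\ge1$ define
$$
V(r):=\sup_{A,\,x}\E^A\big|(Z_\infty\setminus A)\cap Q(x,r)\big| ,
$$
where $A$ ranges over all finite non-empty sets.

\begin{corollary}\label{c:VT}
(a) If $\kappa>0$, then $V(r)\le Cr^\Delta$ and $\E T_n\le Cn^{1-\gamma}$.

\noindent
(b) If $\kappa\le0$, then $V(r)\le C(\eps)r^{d-\beta+\eps}$ for every $\eps>0$,
and $\E T_n\le C\exp(C\sqrt{\log n})$.
\end{corollary}

\pf Up to the first time at which $Z_t$ meets $Q(x,r)$ there is at most one
birth in this cube. From that time on, $Z_t$ meets every $Q(x,2^jr)$. Thus (F1)
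and \eqref{e:fact2} give
$$
V(r)\le1+Cr^{d-\beta}\sum_{j\ge2}2^{-j\alpha}U(2^jr).
$$
Since $\kappa<\alpha$, the bounds on $V$ follow from Proposition
\ref{p:clock}.

By \eqref{e:hbar}, $\bar h_A(0,r)\le c_1r^{\beta-d}\cp(A)$. Let $\sigma$ be the
first time at which $\cp(Z_t)\ge r^{d-\beta}/(2c_1)$. Before $\sigma$ we have
$\bar e_t(0,r)\ge1/2$, so $\E\sigma\le2U(r)$. After $\sigma$ the total birth
rate is at least $r^{d-\beta}/(2c_1)$. Therefore
$$
\E T_n\le2U(r)+2c_1nr^{\beta-d}.
$$
Take $r=n^{1/\Delta}$ in case (a) and $r=n^{1/(d-\beta)}$ in case (b). \qed

It remains to show that the aggregate cannot travel far by accumulating short
steps.

\begin{lemma}\label{l:cross}
Suppose that $0<\kappa<1$. For all $m\ge1$ and $t>0$,
$$
\P\big(Z_t\not\subset Q(0,2m)\big)\le Ctm^{-\kappa}.
$$
\end{lemma}

\pf Call a line $y_0,\dots,y_k$ an $m$-\emph{crossing from} $x$ if
$y_0\in Q(x,m)$ and $|y_k-y_0|>m$. Let $\sC(x,m,s)$ be the event that there is
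such a crossing all of whose particles, including $y_0$, are born during
$(0,s]$. For $\eps>0$ put
$$
q(m):=\sup_{A,\,x}\P^A\big(\sC(x,m,\eps m^\kappa)\big).
$$
Since $\kappa<1$, we can fix $L>1$ such that $(L-1)/3\ge2N$, where
$N:=\lceil L^\kappa\rceil$. We claim that there is $c_1$, independent of
$\eps$, such that
\begin{equation}\label{e:qrec}
q(m)\le c_1\eps\quad(1\le m\le L),\qquad
q(Lm)\le c_1\eps+c_1q(m)^2\quad(m\ge1).
\end{equation}
The first bound holds because a crossing requires a birth in $Q(x,m)$, and
$\nu_t(y)\le1$ for every $y$.

For the second, suppose that $\sC(x,Lm,\eps(Lm)^\kappa)$ occurs. Stop the
crossing at the first $k$ with $|y_k-y_0|>Lm$. Then $y_0,\dots,y_{k-1}$ lie in
$Q(x,2Lm)$. If some step is longer than $m$, then a particle born in this cube
after time $0$ has a child at distance greater than $m$ by time
$\eps(Lm)^\kappa$. By (F2), Corollary \ref{c:VT}(a) and \eqref{e:ids}, the
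probability of this is at most
$$
V(2Lm)\cdot\eps(Lm)^\kappa\cdot Cm^{-\alpha}\le C\eps .
$$

Suppose instead that all steps have length at most $m$. Cut the line into
blocks as follows. A block is complete at its first particle whose distance
from the start of the block exceeds $m$, and the next block starts at the
following particle. The starting points of consecutive blocks are at most $3m$
apart. If $J$ is the number of complete blocks, then $Lm<(3J+1)m$, so $J>2N$.

Let $s:=\eps m^\kappa$. The $N$ windows $(is,(i+1)s]$, $0\le i<N$, cover
$(0,\eps(Lm)^\kappa]$. The blocks are born in disjoint successive time
intervals, so at most $N-1$ of them fail to be born within a single window.
Hence two complete blocks are born within the same window, one after the other.

Cover $Q(x,2Lm)$ by at most $CL^d$ cubes $Q(x_j,m)$. Fix $i,j,j'$, and let
$\sigma$ be the first time at which an $m$-crossing from $x_j$, born entirely
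after time $is$, is completed. By the Markov property,
$\sigma\le(i+1)s$ has probability at most $q(m)$. Given the past at $\sigma$,
the probability that an $m$-crossing from $x_{j'}$ is born entirely during
$(\sigma,\sigma+s]$ is at most $q(m)$. Summing over $i,j,j'$ proves
\eqref{e:qrec}.

If $4c_1^2\eps\le1$, induction in \eqref{e:qrec} gives $q(m)\le2c_1\eps$ for
all $m\ge1$. Now take $\eps:=tm^{-\kappa}$. We may assume that
$4c_1^2\eps\le1$, since otherwise there is nothing to prove. If
$Z_t\not\subset Q(0,2m)$, then either the origin has a child outside $Q(0,m)$
by time $t$, or $\sC(0,m,t)$ occurs. The probability is therefore at most
$Ctm^{-\alpha}+2c_1\eps\le C\eps$. \qed

\noindent
{\bf Proof of Theorem \ref{t:large}.} We may assume that $\lambda\ge4$. Take
$m:=\lambda n^{1/\Delta}/4$ and $t:=\lambda^{\kappa/2}n^{1-\gamma}$. By
Corollary \ref{c:VT}(a), Lemma \ref{l:cross} and \eqref{e:ids},
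$$
\P(\diam A_n>\lambda n^{1/\Delta})\le\P(T_n>t)+Ctm^{-\kappa}
\le C\lambda^{-\kappa/2}.
$$
If $\diam A_n\le\rho$, then $\rho\ge1$ and $|Z_\infty\cap Q(0,\rho)|\ge n$.
Hence
\begin{equation}\label{e:diamlow}
\P(\diam A_n\le\rho)\le C\rho^\Delta/n,\qquad\rho>0,
\end{equation}
and we take $\rho=n^{1/\Delta}/\lambda$. By \eqref{e:capcube},
$\cp(A_n)\le C(\diam A_n)^{d-\beta}$, so the upper bound on the capacity
follows from the upper bound on the diameter. Finally, \eqref{e:TH} and
Corollary \ref{c:VT}(a) give $\E[1/\cp(A_n)]\le Cn^{-\gamma}$. Thus
$\P(\cp(A_n)<n^\gamma/\lambda)\le C/\lambda$. \qed

\section{Small tail index}\label{s:small}

In this section $\kappa\le0$, so that $1\le\gamma<2$. The constant $C_0$ in
Lemma \ref{l:rec} is too wasteful to yield the exponent $\eta$. We need a
recursion in which the time is multiplied by $2$, up to a summable error. For
$r\ge1$ and $\theta\in(0,1]$ put
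$$
\sigma(x,r,\theta):=\inf\{t\ge0:\bar h_t(x,r)\ge\theta\},\qquad
\tau(r,\theta):=\sup_{A\ni x}\E^A\sigma(x,r,\theta).
$$

\begin{lemma}\label{l:step}
There exist $c_1\in(0,1)$ and $C$ with the following property. Let $r\ge1$,
$\theta\in(0,1]$ and $\eps\in(0,1/2]$, and suppose that
$R:=\theta^{1/(2\Delta)}r^\gamma\ge r$. Then
$$
\tau(R,c_1\eps\theta)\le\frac2{1-\eps}\,\tau(r,\theta)+C .
$$
\end{lemma}

\pf Let $x\in A$, $\theta':=c_1\eps\theta$, $\sigma':=\sigma(x,R,\theta')$ and
$\sigma_1:=\sigma(x,r,\theta)$. Then $\E^A\sigma_1\le\tau(r,\theta)$. For
$\sigma_1\le t<\sigma'$, \eqref{e:hbar} and $\mu_{Z_t}\le1$ give
$$
c\theta\le r^{\beta-d}|Z_t\cap Q(x,R)|
+\sum_{|a-x|>R}\mu_{Z_t}(a)|a-x|^{\beta-d}
\le r^{\beta-d}|Z_t\cap Q(x,R)|+C\theta' .
$$
So if $c_1$ is small, then
\begin{equation}\label{e:many}
|Z_t\cap Q(x,R)|\ge c\,\theta r^{d-\beta},\qquad\sigma_1\le t<\sigma' .
\end{equation}

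Let $\rho:=\lfloor R(r/R)^{(d-\beta)/d}\rfloor\in[1,R]$. Place in $Q(x,R)$ a
maximal grid of disjoint lattice cubes with $\rho^d$ points each, and call them
cells. They cover at least a fraction $2^{-d}$ of $Q(x,R)$. Their number $N$
satisfies
$$
N\asymp(R/\rho)^d\asymp(R/r)^{d-\beta}.
$$
Let $\sigma_2$ be the minimum of $\sigma'$ and the first time $t\ge\sigma_1$ at
which at least half of the cells meet $Z_t$. For $\sigma_1\le t<\sigma_2$, the
empty cells cover at least a fraction $2^{-d-1}$ of $Q(x,R)$, while
$\bar h_t(x,R)<c_1$. If $c_1\le2^{-d-2}$, the sum of $e_t$ over the empty cells
is thus at least $cR^d$. By \eqref{e:many} and {\bf A}, births in empty cells
occur at rate at least $c\theta r^{d-\beta}R^{-\alpha}$. There are at most $N$
such births. Hence
$$
\E^A(\sigma_2-\sigma_1)^+\le\frac{CNR^\alpha}{\theta r^{d-\beta}}
\le\frac{CR^{2\Delta}}{\theta r^{2(d-\beta)}}=C .
$$

On $\{\sigma_2<\sigma'\}$, choose at time $\sigma_2$ particles $y_1,\dots,y_k$
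in distinct cells, with $k\ge N/2$. Let $S_i$ be the further time needed until
$\bar h_t(y_i,r)\ge\theta$. Given the past, each $S_i$ has expectation at most
$\tau(r,\theta)$. Let $S$ be the $\lceil\eps k\rceil$-th smallest of the $S_i$.
At least $(1-\eps)k$ of the $S_i$ are greater than or equal to $S$. So the
conditional expectation of $S$ is at most $\tau(r,\theta)/(1-\eps)$, whatever
the dependence between the $S_i$.

It remains to show that $\sigma'\le\sigma_2+S$. We first claim that
\begin{equation}\label{e:spread}
\sum_{i=1}^k(r+|a-y_i|)^{\beta-d}\le CN(R+|a-x|)^{\beta-d},\qquad a\in\Z^d .
\end{equation}
This is clear if $|a-x|>2R$. Otherwise, at most $6^d$ of the $y_i$ are within
distance $2\rho$ of $a$, and they contribute at most
$Cr^{\beta-d}\le CNR^{\beta-d}$. For any other $y_i$, the corresponding term is
at most $C$ times the average of $(1+|a-\cdot|)^{\beta-d}$ over its cell. These
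terms contribute at most $C\rho^{-d}R^\beta\le CNR^{\beta-d}$. This proves
\eqref{e:spread}.

Let $B:=Z_{\sigma_2+S}$. By the monotonicity of $h_t$, \eqref{e:hbar} and
\eqref{e:spread},
$$
\eps k\theta\le\sum_{i=1}^k\bar h_B(y_i,r)\le CN\,\bar h_B(x,R).
$$
Thus $\bar h_B(x,R)\ge c\eps\theta\ge\theta'$ if $c_1$ is small enough. Adding
the three expected times completes the proof. \qed

\begin{prop}\label{p:fast}
If $\kappa<0$, then $\E T_n\le C(\log n)^{1/\eta}$ for all $n\ge2$.
\end{prop}

\pf Let $\eps_k:=2^{-k-1}$, $\theta_0:=1/2$, and
$$
\theta_{k+1}:=c_1\eps_k\theta_k,\qquad
r_{k+1}:=\theta_k^{1/(2\Delta)}r_k^\gamma ,
$$
with $c_1$ from Lemma \ref{l:step}. Then $\log(1/\theta_k)\le C(k+1)^2$. Since
$\gamma>1$, it follows that $\gamma^{-k}\log r_k\ge\log r_0-C$ for all $k$. We
fix $r_0$ so large that, for all $k\ge0$,
$$
r_{k+1}\ge r_k\ge1\qquad\text{and}\qquad
\theta_kr_k^{d-\beta}\ge\exp(\gamma^k).
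$$
Put $\tau_k:=\tau(r_k,\theta_k)$. Before $\sigma(x,r_0,1/2)$ we have
$\bar e_t(x,r_0)>1/2$, so $\tau_0\le2U(r_0)<\infty$. Lemma \ref{l:step} gives
$\tau_{k+1}\le2\tau_k/(1-\eps_k)+C$. As $\sum_k\eps_k<\infty$, we get
$\tau_k\le C2^k$.

By \eqref{e:hbar}, at time $\sigma(0,r_k,\theta_k)$ we have
$$
|Z_t|\ge\cp(Z_t)\ge c\,\theta_kr_k^{d-\beta}\ge c\exp(\gamma^k).
$$
Let $k$ be the least index for which the last expression is at least $n$. Then
$\E T_n\le\tau_k\le C(\gamma^k)^{1/\eta}\le C(\log n)^{1/\eta}$. \qed

We turn to the opposite bound. Let $f(t)$ be the supremum, over all finite $A$
and all $a\in A$, of the $\P^A$-expected number of descendants of $a$ at time
$t$, counting $a$ itself. The function $f$ is non-decreasing, and
$1\le f(t)\le e^t$ by (F3).

\begin{prop}\label{p:slow}
For all $t\ge2$ we have $\log f(t)\le Ct^\eta$ if $\kappa<0$, and
$\log f(t)\le C(\log t)^2$ if $\kappa=0$.
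\end{prop}

\pf Let $t\ge2$, $\ell\ge1$ and $F:=\sup_{0\le s\le t}f(s)f(t-s)$. A descendant
of $a$ at time $t$ is of at least one of three kinds.
\begin{itemize}
\item Its generation is at least $8t$. By (F3), the expected number of these is
at most $1$.
\item It lies in $Q(a,8t\ell)$. By (F1) and \eqref{e:fact2} with $e_t\le1$, the
expected number of these is at most $1+Ct(t\ell)^{d-\beta}$.
\item The line joining it to $a$ has a step longer than $\ell$. By (F2) and the
strong Markov property at the time of that step, the expected number of these
is at most $C\ell^{-\alpha}\int_0^tf(s)f(t-s)ds\le Ct\ell^{-\alpha}F$.
\end{itemize}
Taking $\ell=F^{1/(2\Delta)}$, we get $f(t)\le Ct^{d+1}F^{\gamma/2}$. Thus
$\Lambda:=\log f$ satisfies, for some $b\ge1$,
\begin{equation}\label{e:conv}
\Lambda(t)\le\frac\gamma2\sup_{0\le s\le t}\big(\Lambda(s)+\Lambda(t-s)\big)
+b\log t,\qquad t\ge2 .
\end{equation}

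We construct a concave majorant of $\Lambda$. Let
$$
k_0:=\frac2{2-\gamma}\ge2,\qquad a_0:=\frac{bk_0}{2-\gamma},\qquad
a_{k+1}:=\gamma a_k+b(k+k_0).
$$
Let $g$ be the piecewise linear function with nodes $g(0)=0$ and $g(2^k)=a_k$,
$k\ge0$. We have $a_1-a_0=a_0$. Since $a_{k+1}-a_k\ge bk_0$, we also have
$$
a_{k+2}-a_{k+1}=\gamma(a_{k+1}-a_k)+b\le2(a_{k+1}-a_k).
$$
So $g$ is concave. On $[2^{k+1},2^{k+2}]$ the function $g(t)-\gamma g(t/2)$ is
affine, and its values at both ends are at least $b(k+2)$. Hence
\begin{equation}\label{e:g}
\gamma g(t/2)+b\log t\le g(t),\qquad t\ge2 .
\end{equation}

On $[0,2]$ we have $\Lambda(t)\le t\le g(t)$. Suppose that $\Lambda\le g$ on
$[0,2^j]$ for some $j\ge1$, and let $\delta<\infty$ be the supremum of
$(\Lambda-g)^+$ on $[0,2^{j+1}]$. If $2^j\le t\le2^{j+1}$ and $0\le s\le t$,
then one of $s$ and $t-s$ is at most $2^j$. By concavity,
$\Lambda(s)+\Lambda(t-s)\le2g(t/2)+\delta$. Now \eqref{e:conv} and \eqref{e:g}
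give $\delta\le\gamma\delta/2$, so $\delta=0$. By induction $\Lambda\le g$
everywhere. Finally, $a_k\le C\gamma^k$ if $\gamma>1$, and
$a_k\le C(k+1)^2$ if $\gamma=1$. \qed

The next lemma is the $d$-dimensional form of the estimate behind the lower
bounds in \cite{AAK}.

\begin{lemma}\label{l:jump}
For all $k\ge1$ and $\rho\ge1$,
$$
\P\big(A_{k+1}\not\subset Q(0,\rho)\mid A_1,\dots,A_k\big)
\ge1\wedge\frac{ck\rho^{-\alpha}}{\cp(A_k)} .
$$
\end{lemma}

\pf We may assume that $A:=A_k\subset Q(0,\rho)$. Let $L\ge2$ and
$|y|\ge L\rho$. By \eqref{e:last}, Lemma \ref{l:walk}(a) and
\eqref{e:capcube}, $h_A(y)\le CL^{\beta-d}$. Fix $L$ so that this is at most
$1/2$. Then
$$
\nu_A(Q(0,\rho)^c)\ge\frac12\sum_{a\in A}\sum_{|y|\ge L\rho}p(y-a)
\ge ck\rho^{-\alpha}.
$$
\qed

\noindent
{\bf Proof of Theorems \ref{t:small} and \ref{t:critical}.} We begin with the
lower bounds. Put $w(n):=c_1(\log n)^{1/\eta}$ if $\kappa<0$, and
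$w(n):=\exp(c_1\sqrt{\log n})$ if $\kappa=0$. If $c_1$ is small, Proposition
\ref{p:slow} shows that for large $n$,
$$
\P\big(T_n\le2w(2n)\big)\le\frac{f(2w(2n))}n\le n^{-1/2}.
$$
Hence $\E H_n=\E T_n\ge w(n)$ for large $n$. Together with Proposition
\ref{p:fast} and Corollary \ref{c:VT}(b), this proves the assertions about
$\E H_n$.

By the Borel--Cantelli lemma along $n=2^j$, monotonicity and \eqref{e:TH},
almost surely $H_n\ge w(n)$ for all large $n$. For each fixed $N\ge2$ we then
have
$$
\sum_{k=N}^{n-1}\frac1{w(k)\cp(A_k)}\ge\frac{H_n-H_N}{w(n)}\ge\frac12
\qquad\text{for large }n .
$$
So the series $\sum_k1/(w(k)\cp(A_k))$ diverges. Apply Lemma \ref{l:jump} with
$\rho=(kw(k))^{1/\alpha}$. By L\'evy's conditional Borel--Cantelli lemma,
$\diam A_{k+1}>(kw(k))^{1/\alpha}$ infinitely often. This gives the lower
bounds on both upper limits.

For the upper bounds, define $t_n$ and $n_j$ as follows. If $\kappa<0$, fix
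$\eps\in(0,1/\eta)$ and let $t_n:=(\log n)^{1/\eta+\eps}$ and $n_j:=2^{2^j}$.
If $\kappa=0$, let $t_n:=\exp(c_2\sqrt{\log n})$ with $c_2$ large, and
$n_j:=2^j$. In both cases the bounds on $\E H_n$ give
\begin{equation}\label{e:summable}
\sum_{j\ge1}\frac{\E H_{n_{j+1}}}{t_{n_j}}<\infty .
\end{equation}
Let $J_k$ be the distance from the $(k+1)$-st particle to its parent, and let
$\rho_k:=(kt_k)^{1/\alpha}$. By (F2),
$$
\P(J_k>\rho_k)\le Ck\rho_k^{-\alpha}\,\E\frac1{\cp(A_k)}
=\frac C{t_k}\,\E\frac1{\cp(A_k)} .
$$
This is summable in $k$ by \eqref{e:summable}. By Markov's inequality and
\eqref{e:summable}, $\sum_j\P(T_{n_{j+1}}>t_{n_j})<\infty$ as well. We also
apply (F3) at integer times. The Borel--Cantelli lemma shows that, almost
surely, for all large $n$,
\begin{equation}\label{e:three}
\max_{k<n}J_k\le\rho_n,\qquad T_n\le t_n,\qquad
\text{every line in $A_n$ has at most $9t_n$ steps.}
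\end{equation}
In particular $\diam A_n\le18t_n\rho_n$. This completes the proof of Theorem
\ref{t:critical}.

For Theorem \ref{t:small} we must remove the extra factor $t_n$. Let
$m:=n^{1/\alpha}/t_n$ and $s:=(\log n)^{1/\eta-\eps}$. Call a particle
\emph{remote} if its distance from its parent exceeds $m$. Consider the pairs
$(u,v)$ of distinct remote particles such that $u$ is born by time
$T_n\wedge t_n$, and $v$ is a descendant of $u$ born within time $s$ after $u$.
By (F2) and the strong Markov property, the expected number of such pairs is at
most
$$
Cnt_nm^{-\alpha}\cdot sf(s)m^{-\alpha}=n^{-1+o(1)} .
$$
Here we used that $f(s)\le\exp(C(\log n)^{1-\eps\eta})$, by Proposition
\ref{p:slow}. So almost surely there is no such pair when $n$ is a large power
of $2$. For these $n$, a line in $A_n$ has at most $t_n/s+1$ steps longer than
$m$. By \eqref{e:three},
$$
\diam A_n\le2\Big(9t_nm+\big((\log n)^{2\eps}+1\big)\rho_n\Big)
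\le Cn^{1/\alpha}(\log n)^{(1/\eta+\eps)/\alpha+2\eps}.
$$
By monotonicity the last bound extends to all large $n$. Letting
$\eps\downarrow0$ proves \eqref{e:envelope}. \qed

\noindent
{\bf Proof of Corollary \ref{c:exponents}.} Both $\diam A_n$ and $\cp(A_n)$ are
non-decreasing, so it suffices to use the Borel--Cantelli lemma along powers of
$2$. If $\kappa>0$, apply Theorem \ref{t:large} with $\lambda=n^\eps$. If
$\kappa\le0$, the upper bound on the diameter has just been proved. Lemma
\ref{l:jump} and $\cp(A_k)\le k$ give
$\P(\diam A_n\le\rho)\le\exp(-c(n-1)\rho^{-\alpha})$ for $\rho\ge1$, which
yields the lower bound. Finally, $\cp(A_n)\le n$, while
$\E[1/\cp(A_n)]\le n^{-1+o(1)}$ by \eqref{e:TH} and Corollary \ref{c:VT}(b).
\qed

\section{Examples}\label{s:examples}

\begin{example}{\rm
Let $p(x)$ be proportional to $|x|^{-d-\alpha}$. Away from the critical index
the results read as follows.
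$$
\begin{array}{c|c|c}
\text{range}&\text{exponent of }\diam A_n&\text{correction}\\ \hline
0<\alpha<\frac d2\wedge2&1/\alpha&\eta=\log_2(2-2\alpha/d)\\[2pt]
\frac d2<\alpha<d\wedge2&2/d&\text{none}\\[2pt]
2<\alpha<d-2&1/\alpha&\eta=\log_2\frac{2(d-2)}{d+\alpha-2}\\[2pt]
\max\{2,d-2\}<\alpha<d&2/(d+\alpha-2)&\text{none}
\end{array}
$$
For $d=1$, the correction anticipated in \cite{AABK} is thus present when
$\alpha\le1/2$ and absent when $1/2<\alpha<1$.
}\end{example}

\begin{example}{\rm
Let $d=3$ and $2<\alpha<3$. The steps have finite variance, so the walk
converges to Brownian motion after scaling. The aggregate has diameter of order
$n^{2/(\alpha+1)}$ and capacity of order $n^{2/(\alpha+1)}$. Thus DLA in $\Z^3$
with diffusive particles can have any growth exponent in $(1/2,2/3)$, and the
exponent is not determined by the scaling limit of the walk.
}\end{example}

\begin{example}{\rm
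Let $d\ge2$, and observe the simple random walk on $\Z^{d+1}$ at its visits to
$\Z^d\times\{0\}$. The asymptotics of the Poisson kernel of a half-space
\cite[Section 8.1]{LL} show that {\bf A} holds with $\alpha=1$. For $d=2$ this
is the critical case. For $d\ge3$, Theorem \ref{t:small} applies with
$\eta=\log_2(2-2/d)$. When $d=3$, the upper envelope of the diameter is
$n(\log n)^{1/\eta+o(1)}$ with $1/\eta=2.409\ldots$
}\end{example}

\section{Dimension of the limit aggregate}\label{s:limit}

Let $A_\infty:=\bigcup_nA_n$ and $N(r):=|A_\infty\cap Q(0,r)|$. The bound on
the clocks also controls this set, in a wider range of $\alpha$.

\begin{thm}\label{t:limit}
(a) If $\alpha>d-\beta$, then $\E N(r)\le Cr^\Delta$ for $r\ge1$, and almost
surely $N(r)\le r^{\Delta+o(1)}$ and $\diam A_n\ge n^{1/\Delta-o(1)}$.

\noindent
(b) If $d-\beta<\alpha<d$, then $\E N(r)\asymp r^\Delta$, and almost surely
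$N(r)=r^{\Delta+o(1)}$.

\noindent
(c) If $\alpha\le d-\beta$, then almost surely
$\limsup_{r\to\infty}\log N(r)/\log r=d-\beta$.

\noindent
In particular, whenever $\alpha<d+2$, the set $A_\infty$ has upper mass
dimension less than $d$ and density zero.
\end{thm}

\pf We have $\E N(r)\le1+V(r)$. So all the upper bounds on $N(r)$ follow from
Corollary \ref{c:VT}, Markov's inequality and the Borel--Cantelli lemma along
$r=2^j$. The bound on the diameter in (a) follows from $n\le N(\diam A_n)$. The
same inequality, together with Theorem \ref{t:large} and Corollary
\ref{c:exponents}, gives the lower bounds in (b).

For the lower bound in (c), note that by \eqref{e:Ufinite}, almost surely
$\int_0^\infty e_t(y)dt<\infty$ for every $y$. Since $e_t(y)$ is
non-increasing, it tends to $0$. Thus an independent walk hits $A_\infty$
almost surely from every starting point. By the Markov property it visits
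$A_\infty$ infinitely often, so $\sum_{a\in A_\infty}G(a)=\infty$. By Lemma
\ref{l:walk}(a), $\sum_j2^{j(\beta-d)}N(2^j)=\infty$, which proves the claim.

The last assertion holds because $\Delta<d$ when $\alpha<d+2$. \qed

\section{Appendix}\label{s:appendix}

Here we prove Lemma \ref{l:walk}. For $\alpha<2$, sharp transition probability
estimates can be found in \cite{BL}. We give a direct argument that covers all
$\alpha\neq2$.

Let $\Psi(\xi):=\sum_xp(x)(1-\cos(\xi\cdot x))$. Then
\begin{equation}\label{e:Psi}
\Psi(\xi)\asymp|\xi|^\beta,\qquad\xi\in[-\pi,\pi]^d .
\end{equation}
The upper bound follows from $1-\cos(\xi\cdot x)\le C(1\wedge|\xi|^2|x|^2)$.
The terms in which $x$ is a coordinate vector give $\Psi(\xi)\ge c|\xi|^2$.
This suffices if $\alpha>2$ or $|\xi|\ge1/d$. In the remaining case, by the
symmetries of the cube,
$$
\Psi(\xi)\ge c\sum_{0<|x|\le1/(d|\xi|)}\frac{(\xi\cdot x)^2}{|x|^{d+\alpha}}
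\ge c|\xi|^2\sum_{0<|x|\le1/(d|\xi|)}|x|^{2-d-\alpha}\ge c|\xi|^\alpha .
$$

Since $p_t(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-t\Psi(\xi)}\cos(\xi\cdot x)d\xi$,
\eqref{e:Psi} gives
\begin{equation}\label{e:on}
p_t(x)\le Ct^{-d/\beta},\qquad t>0,\ x\in\Z^d .
\end{equation}
It also gives $p_t(0)\ge ct^{-d/\beta}$ and
$p_t(0)-p_t(x)\le C|x|^2t^{-(d+2)/\beta}$ for $t\ge1$. Hence there is $M\ge1$
such that
\begin{equation}\label{e:near}
p_t(x)\ge ct^{-d/\beta},\qquad R\ge1,\ |x|\le2R,\ t\ge(MR)^\beta .
\end{equation}

For $r\ge1$, a jump longer than $r$ occurs by time $t$ with probability at most
$Ctr^{-\alpha}$. The sum of the other jumps is a martingale with second moment
at most $Ctr^{2-\beta}$. By Doob's inequality,
\begin{equation}\label{e:exit}
\P_0\Big(\sup_{s\le t}|X_s|>r\Big)\le Ctr^{-\beta},\qquad r\ge1 .
\end{equation}

\noindent
{\bf Proof of Lemma \ref{l:walk}.} (a) The lower bound follows by integrating
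\eqref{e:near} with $R=1+|x|$. By \eqref{e:on}, $G$ is bounded and
$$
\sum_{|y|\le\rho}G(y)\le\int_0^\infty\big(1\wedge C\rho^dt^{-d/\beta}\big)dt
\le C\rho^\beta,\qquad\rho\ge1 .
$$
Let $g(\rho):=\sup_{|x|\ge\rho}G(x)$. Suppose that $|x|=\rho\ge4$, let $\tau$
be the exit time from $Q(x,\rho/2)$, and let $t:=(\delta\rho)^\beta$ with
$\delta\in(0,1)$. Since $G$ is harmonic off the origin,
$G(x)=\E_xG(X_{t\wedge\tau})$. We split this expectation into three parts.
\begin{itemize}
\item The event $\{t<\tau\}$ contributes at most
$\int_t^\infty p_s(x)ds\le C(\delta\rho)^{\beta-d}$.
\item The event $\{\tau\le t,\,|X_\tau|\ge\rho/4\}$ contributes at most
$C\delta^\beta g(\rho/4)$, by \eqref{e:exit}.
\item On $\{\tau\le t,\,|X_\tau|<\rho/4\}$ the last jump is longer than
$\rho/4$. This event contributes at most
$Ct\rho^{-d-\alpha}\sum_{|y|<\rho/4}G(y)\le C\rho^{\beta-d}$.
\end{itemize}
Fixing $\delta$ small enough, we obtain
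$$
\rho^{d-\beta}g(\rho)\le C+\tfrac12(\rho/4)^{d-\beta}g(\rho/4),\qquad\rho\ge4 .
$$
Hence $\rho^{d-\beta}g(\rho)$ is bounded on $[1,\infty)$.

(b) Let $p_t^D$ be the transition function of $X$ killed on leaving $D$. Let
$z,y\in Q(x,R)$ and $\psi^{-1}\le t\le2\psi^{-1}$. A path from $z$ to $y$ that
leaves $D$ does so during $[0,t/2]$ or during $[t/2,t]$. We use the Markov
property in the first case and time reversal in the second. By \eqref{e:on} and
\eqref{e:exit},
$$
p_t(y-z)-p_t^D(z,y)\le Ct\big((K-1)R\big)^{-\beta}t^{-d/\beta}
\le C\Big(\frac M{K-1}\Big)^\beta t^{-d/\beta}.
$$
If $K$ is large, \eqref{e:near} now gives $p_t^D(z,y)\ge cR^{-d}$. Therefore
$$
\psi G_D^\psi(z,y)\ge\psi\int_{1/\psi}^{2/\psi}e^{-\psi t}p_t^D(z,y)\,dt
\ge cR^{-d}.
$$
\qed

\end{document}
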